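\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\dS}{\mathbb S^{n,1}_+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\Oreg}{\Omega_{\mathrm{reg}}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title[Alexandrov--Fenchel inequalities in de Sitter space]
{The Alexandrov--Fenchel inequalities for $k$-convex hypersurfaces in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

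\begin{abstract}
We establish the full family of sharp Alexandrov--Fenchel inequalities, with the equality cases, for closed, spacelike, $k$-convex hypersurfaces in the upper half of de Sitter space. This settles a conjecture of Hu and Li, which contains a conjecture of Xiao.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $n\ge2$. We write vectors of the Minkowski space $\R^{n+2}_1$ as $y=(y^0,y')$, so that $\ip yz=-y^0z^0+y'\cdot z'$. The upper half of de Sitter space is
\[\dS=\{y\in\R^{n+2}_1:\ \ip yy=1,\ y^0>0\}.\]
In the coordinates $y=(\sinh r,\cosh r\,\xi)$, with $r>0$ and $\xi\in\Sn$, its metric is
\[\bar g=-dr^2+\cosh^2r\,\sigma,\]
where $\sigma$ is the round metric, of total area $\omega_n$.

Unless we say otherwise, a \emph{hypersurface} is a smooth, closed, connected, spacelike hypersurface $M\subset\dS$. It is automatically star-shaped, that is, a graph $r=\rho(\xi)$ over $\Sn$; see \cite[\S2.1]{HL}. Let $\Omega=\{0<r<\rho\}$ be the region below $M$, and let $\nu$ be the future unit normal. The height and the support function of $M$ are
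\[p=y^0=\sinh\rho,\qquad u=\nu^0=-\ip{\cosh r\,\partial_r}{\nu}.\]
The principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are the eigenvalues of $d\nu$, and $E_j=\sigma_j(\kappa)/\binom nj$ are their normalized elementary symmetric functions.

\begin{defin}
Let $\Gamma_k=\{\kappa\in\R^n:E_1,\dots,E_k>0\}$. A hypersurface is \emph{strictly $k$-convex} if $\kappa\in\Gamma_k$ everywhere, and \emph{$k$-convex} if $\kappa\in\bar\Gamma_k$ everywhere. Its \emph{quermassintegrals} are $W_0=\mathrm{Vol}(\Omega)$, $W_1=(|M|-\omega_n)/n$, and
\begin{equation}\label{defW}
W_{j+1}=\frac1{n-j}\Big(\int_ME_j\,d\mu-jW_{j-1}\Big),\qquad1\le j\le n-1.
\end{equation}
\end{defin}

On the coordinate slice whose principal curvatures equal $c=\tanh r$, the value of $W_j$ is
\[f_j(c)=\omega_n\int_0^c\frac{s^j\,ds}{(1-s^2)^{(n+2)/2}}.\]
Each $f_j$ is an increasing bijection from $[0,1)$ to $[0,\infty)$.

Our goal is the sharp comparison between any two quermassintegrals, Theorem \ref{main} below. It rests on two results. The first provides a flow that moves $M$ to the past and, when $N$ is large, acts mainly where the curvature is small.

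\begin{theorem}\label{flowthm}
Let $1\le k\le n-1$, $N\ge1$ and $0<\e\le1$. Put
\[F=E_k/E_{k-1},\qquad G=F^{1/3}(F+\e E_1)^{2/3}.\]
For every strictly $k$-convex hypersurface $M_0\subset\dS$, the flow
\begin{equation}\label{flow}
\partial_tY=-p\,e^{-NG}\,\nu
\end{equation}
starting at $M_0$ exists for all time. The hypersurfaces $M_t\subset\dS$ are strictly $k$-convex, and $\max_{M_t}\rho$ decreases to $0$ as $t\to\infty$.
\end{theorem}

The second says that a hypersurface with a small quermassintegral has small curvature on a set of definite size.

\begin{theorem}\label{lower}
Let $1\le k\le n-1$, let $M\subset\dS$ be strictly $k$-convex, and put $\rho_*=\max_M\rho$. For $0\le j\le k$ and $0<c<1$,
\begin{equation}\label{lowerineq}
W_j(M)\ge f_j(c)-\frac{4(n+1)}{(1-c)^{n+2}\tanh\rho_*}\int_{\{E_k<c^k\}}p\,d\mu.
\end{equation}
In particular, if $E_k\ge c^k$ on $M$, then the sharp bound $W_j(M)\ge f_j(c)$ holds.
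\end{theorem}

Together they give our main result.

\begin{theorem}\label{main}
Let $1\le k\le n-1$ and let $M\subset\dS$ be a $k$-convex hypersurface. For every $0\le l\le k$ we have $W_l(M)>0$ and
\begin{equation}\label{AF}
W_{k+1}(M)\le f_{k+1}\circ f_l^{-1}\big(W_l(M)\big).
\end{equation}
Equality holds if and only if $M$ is the image of a coordinate slice under a Lorentz transformation.
\end{theorem}

\subsection{Background and motivations}
In Euclidean space, Guan--Li \cite{GL} used an inverse curvature flow to extend the Alexandrov--Fenchel inequalities from convex bodies to star-shaped $k$-convex domains. In hyperbolic space, Wang--Xia \cite{WX} obtained the full family for horospherically convex domains. The convex case was completed only recently, by Luo--Wei--Zhou \cite{LWZ} in the sphere and by Wei--Zhang \cite{WZ} in hyperbolic space.

In de Sitter space, Hu--Li \cite[Conjecture 1.1]{HL} conjectured \eqref{AF} and its equality case for all $0\le l\le k\le n-1$. (The normalizations of $W_j$ in the literature differ by positive factors and additive constants, which do not affect the statement.) The case $k=0$, where no curvature condition is imposed, is the isoperimetric inequality of Lambert--Scheuer \cite{LS}. Theorem \ref{main} proves all the remaining cases.

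Three of these cases had been treated by locally constrained inverse curvature flows: $(k,l)=(1,1)$ by Scheuer \cite{Sch}, $(2,1)$ by Xiao \cite{X}, and $(2,2)$ by Ma \cite{Ma}. Xiao's paper, which is our starting point, conjectures the comparison with area, $l=1$, for every $k$ \cite[Conjecture 3.2]{X}. Theorem \ref{main} contains that inequality, apart from the index $k=n$, where the functional of \cite{X} is a constant. The equality statement in \cite{X} has to be read up to Lorentz transformations.

For strictly convex hypersurfaces, the Gauss map turns \eqref{AF} into the hyperbolic Alexandrov--Fenchel inequalities; see Andrews--Hu--Li \cite{AHL} and \cite[Theorem 1.2]{HL}. In this way Hu--Li proved their conjecture when $0<\kappa_i\le1$, and the theorem of Wei--Zhang gives it whenever $\kappa_i>0$. Conversely, Theorem \ref{main} gives a new proof of the inequalities of \cite{WZ} for smooth strictly convex bodies. For a hypersurface that is only $k$-convex the Gauss map need not be an immersion, and this duality is not available.

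\subsection{Outline}
By Newton's inequality, moving $M$ to the past at points where $F<c=f_k^{-1}(W_k)$ increases the deficit $W_{k+1}-f_{k+1}(c)$. Theorem \ref{lower} shows that, up to a small error, there are always enough such points. So the deficit is almost non-decreasing along \eqref{flow}, and it is small once $M_t$ is close to $\{r=0\}$. Since the motion is in one direction only, $F$ may be replaced by the slightly larger function $G$, for which the curvature estimate is short. We neither use nor prove the convergence of the locally constrained flows.

One-sided variations, combined with Newton's inequalities and a sharp integral bound, also underlie the variational proof in \cite{WZ} for convex bodies. Our proof of Theorem \ref{lower} adapts two known methods. One is the Heintze--Karcher argument \cite{HK} in a conformal metric, as introduced by Brendle \cite{B13}. The other is the Alexandrov--Bakelman--Pucci covering argument, as used by Cabr\'e \cite{C} and Brendle \cite{B21}. The two are matched by an explicit kernel.

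Section \ref{sec2} collects basic formulas, and Section \ref{sec3} proves Theorem \ref{lower}. The monotone quantity appears in Section \ref{sec4}. Section \ref{sec5} contains the a priori estimates for \eqref{flow}. Theorems \ref{flowthm} and \ref{main} are completed in Section \ref{sec6}.

\section{Preliminary}\label{sec2}

Throughout, $1\le k\le n-1$.

\subsection{Elementary symmetric functions}
We say that a symmetric bilinear form on a Euclidean space lies in $\Gamma_k$ if its eigenvalue vector does. The next lemma lists standard facts; see \cite{CNS,HS,Sp}.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(i)] The forms in $\Gamma_k$ make up an open convex cone, which is stable under adding a nonnegative form. The restriction of such a form to a hyperplane satisfies $\sigma_i>0$ for $0\le i\le k-1$.
\item[(ii)] On $\Gamma_k$ we have
\[\frac{E_{k+1}}{E_k}\le\frac{E_k}{E_{k-1}}\le\dots\le\frac{E_1}{E_0},\qquad \frac{E_k}{E_{k-1}}\le E_k^{1/k}\le\dots\le E_1.\]
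If $\kappa\in\Gamma_{k+1}$ and $E_{k+1}E_{k-1}=E_k^2$, then $\kappa_1=\dots=\kappa_n$.
\item[(iii)] On $\Gamma_k$ we have $\sum_i\kappa_i^2\,\partial_iE_k=nE_1E_k-(n-k)E_{k+1}\ge kE_k^{1+1/k}$.
\item[(iv)] On $\Gamma_k$ the function $F=E_k/E_{k-1}$ is concave, $\partial_iF>0$, and $\sum_i\partial_iF\ge1$.
\end{enumerate}
\end{lemma}

\subsection{Star-shaped graphs in $\dS$}
Let $D$ be the covariant derivative of $\sigma$. On the graph of $\rho$ we have $g_{ij}=\cosh^2\rho\,\sigma_{ij}-\rho_i\rho_j$ and (see \cite[\S2.2]{X})
\begin{equation}\label{graph}
\begin{gathered}
u=\frac{\cosh^2\rho}{\sqrt{\cosh^2\rho-|D\rho|^2}},\qquad u\,d\mu=\cosh^{n+1}\rho\,d\mu_\sigma,\\
h_{ij}=\frac u{\cosh\rho}\big(D_{ij}\rho-2\tanh\rho\,\rho_i\rho_j+\sinh\rho\cosh\rho\,\sigma_{ij}\big).
\end{gathered}
\end{equation}

Define the conformal time $\tau\in(0,\pi/2)$ by $\tan\tau=\sinh r$. Then $\bar g=\sec^2\tau\,(-d\tau^2+\sigma)$, and for $X,Y\in\dS$,
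\[\ip XY-1=\frac{\cos\operatorname{dist}(\xi_X,\xi_Y)-\cos(\tau_X-\tau_Y)}{\cos\tau_X\cos\tau_Y}.\]
On a spacelike graph, $|D\tau|<1$. Hence
\begin{equation}\label{achronal}
\ip YZ<1\quad\text{for distinct }Y,Z\in M.
\end{equation}
For the same reason, if $X\in\dS$ and $Y\in M$ satisfy $\ip XY>1$, then
\begin{equation}\label{below}
X\in\Omega\quad\text{if and only if}\quad X^0<Y^0.
\end{equation}

\begin{lemma}\label{approx}
Every $k$-convex hypersurface is a smooth limit of strictly $k$-convex ones.
\end{lemma}

\begin{proof}
For small $\delta>0$, the map $\tau\mapsto\tau+\delta$ is conformal near $M$, with factor $\lambda=\cos\tau/\cos(\tau+\delta)$. The image of $M$ has principal curvatures $\lambda^{-1}(\kappa_i+\nu(\log\lambda))$, and $\nu(\log\lambda)>0$ because $\lambda$ has positive derivative in $\tau$.
\end{proof}

\subsection{Hypersurfaces in $\dS$}
The position vector $Y$ of $M$ satisfies $\nabla_{ij}Y=h_{ij}\nu-g_{ij}Y$ and $\nabla_i\nu=h_i^l\nabla_lY$. Taking time components and using the Codazzi equation, we get
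\begin{equation}\label{hess}
\nabla_{ij}p=uh_{ij}-pg_{ij},\qquad
\nabla_{ij}u=\nabla^lh_{ij}\nabla_lp+uh_i^lh_{lj}-ph_{ij}.
\end{equation}
Expanding $e_0=(1,0)$ along $TM$, $\nu$ and $Y$ gives
\begin{equation}\label{grad}
|\nabla p|^2=u^2-p^2-1.
\end{equation}
In particular $u>\max(1,p)$. Contracting the first identity in \eqref{hess} with the Newton tensors, which are divergence free, gives the Minkowski formulas
\begin{equation}\label{mink}
\int_MuE_{j+1}\,d\mu=\int_MpE_j\,d\mu,\qquad0\le j\le n-1.
\end{equation}

Under a variation $\partial_tY=S\nu$ we have $\partial_t\nu=\nabla S+SY$ in $\R^{n+2}_1$, and (see \cite{Sch,X})
\begin{gather}
\partial_tp=Su,\qquad\partial_tu=\ip{\nabla S}{\nabla p}+Sp,\qquad
\partial_th_i^j=\nabla^j\nabla_iS-Sh_i^lh_l^j+S\delta_i^j,\label{evol}\\
\frac d{dt}W_j=\int_{M_t}SE_j\,d\mu,\qquad0\le j\le n.\label{var}
\end{gather}

\begin{lemma}\label{small}
Let $M$ be $k$-convex and put $\rho_*=\max_M\rho$. Then
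\[\int_ME_i\,d\mu\le\omega_n\sinh^i\rho_*\cosh^{n+1}\rho_*,\qquad0\le i\le k.\]
If $\rho_*\le1$, then $|W_j(M)|\le C(n)\rho_*$ for $0\le j\le k+1$.
\end{lemma}

\begin{proof}
By \eqref{mink}, $\int E_i\le\int uE_i\le\sinh^i\rho_*\int u$, and \eqref{graph} gives the first claim. Let $\rho_*\le1$. By \eqref{hess} we have $\int|\nabla p|^2=n\int p^2-n\int puE_1\le n\int p^2$. So \eqref{grad} yields
\[0\le\int_M(u-1)\,d\mu\le\int_M(u^2-1)\,d\mu\le(n+1)\int_Mp^2\,d\mu\le C\rho_*^2.\]
Also $0\le\int u-\omega_n\le C\rho_*^2$ by \eqref{graph}. Thus $|W_1|\le C\rho_*^2$. Clearly $0<W_0\le C\rho_*$, and the other bounds follow from \eqref{defW}.
\end{proof}

\section{A lower bound for the quermassintegrals}\label{sec3}

In this section we prove Theorem \ref{lower}. We fix a strictly $k$-convex hypersurface $M$, an index $0\le j\le k$, and $c\in(0,1)$. The quantities $p,u,\nu,\kappa$ are evaluated at a point $Y\in M$.

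\subsection{A singular foliation of $\Omega$}
The inversion $\iota(y)=(1,y')/y^0$ is the reflection $\tau\mapsto\pi/2-\tau$ of $\dS$. It reverses time, and it satisfies
\begin{equation}\label{inv}
\iota^*\bar g=(y^0)^{-2}\bar g,\qquad\ip{\iota X}{\iota Y}=1+\frac{\ip XY-1}{X^0Y^0}.
\end{equation}
The future unit normal of $\iota(M)$ is $\tilde\nu=u\,\iota Y-(0,\nu')$. Its height, support function, principal curvatures and area element are
\begin{equation}\label{invdata}
\tilde p=1/p,\qquad\tilde u=u/p,\qquad\tilde\kappa_i=u-p\kappa_i,\qquad d\tilde\mu=p^{-n}d\mu.
\end{equation}
We move $\iota(M)$ along its normal geodesics and then invert again. For $t\ge0$ put
\[a=\cosh t+u\sinh t,\qquad\beta=\frac{p\sinh t}a,\qquad q=\frac p{1+u}.\]
As $t$ goes from $0$ to $\infty$, $\beta$ increases from $0$ to $q$. Define
\begin{equation}\label{front}
\cX(Y,t)=\iota\big(\cosh t\,\iota Y+\sinh t\,\tilde\nu\big)=Y-\beta\nu-(\cosh t-1)\frac pa\,e_0 .
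\end{equation}
Its time component is $\cX^0=p/a$.

The parallel hypersurface of $\iota(M)$ at distance $t$ has height $a/p$, support function $(\sinh t+u\cosh t)/p$, and principal curvatures
\[\frac{\sinh t+\tilde\kappa_i\cosh t}{\cosh t+\tilde\kappa_i\sinh t}.\]
Lengths in its $i$-th principal direction are multiplied by $\cosh t+\tilde\kappa_i\sinh t=a(1-\beta\kappa_i)$. We apply \eqref{inv} and \eqref{invdata} once more. Wherever all $1-\beta\kappa_i$ are positive, we find that the front $\cX(\cdot,t)$ has principal curvatures $\kappa_i(t)$, and $\cX$ has Jacobian, given by
\begin{equation}\label{frontdata}
\kappa_i(t)=\frac{\kappa_i}{a(1-\beta\kappa_i)}\ge\frac{\kappa_i}a,\qquad
\cX^*\dvol=\frac pa\prod_{i=1}^n(1-\beta\kappa_i)\,d\mu\,dt.
\end{equation}
In particular $\kappa(t)\in\Gamma_k$ there.

Define $\Theta:\Omega\to(0,\infty)$ by
\[\cosh\Theta(X)=\max_{Y\in M}\ip{\iota X}{\iota Y}.\]
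This function is locally Lipschitz and locally semiconvex, and it tends to $0$ at $M$ by \eqref{achronal}. Let $Y$ be a maximizer for $X$. The first order condition and \eqref{below} give $X=\cX(Y,\Theta(X))$. In the metric of $\iota(M)$, the Hessian of the maximized function has eigenvalues $-a(1-\beta\kappa_i)$. From $X^0=p/a$ we see that
\begin{equation}\label{height}
C^{-1}e^{-\Theta(X)}\le X^0\le Ce^{-\Theta(X)},\qquad C=C(M).
\end{equation}

Let $\Oreg$ be the set of $X\in\Omega$ whose maximizer is unique and nondegenerate. This set is open. On it, $\Theta$ is smooth, its level sets are pieces of the fronts, and
\begin{equation}\label{eik}
\bn\Theta=-(X^0)^{-2}\partial_t\cX\ \text{ is future directed},\qquad\ip{\bn\Theta}{\bn\Theta}=-(X^0)^{-2}.
\end{equation}
The set $\Omega\setminus\Oreg$ has measure zero. Indeed, where $\Theta$ is differentiable, its value and gradient determine the maximizer. A point with a degenerate maximizer is a critical value of $\cX$, so Sard's theorem applies. Finally, $\cX$ is an embedding on $M\times[0,t_*)$ for some $t_*>0$, and therefore $\{\Theta<t_*\}\subset\Oreg$.

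The level sets of $\Theta$ may have corners. We will smooth them by first passing to $e^{\lambda\Theta}$, as is customary for pseudoconvex hypersurfaces. This requires the following lemma.

\begin{lemma}\label{cone}
Consider a compact set of quadruples $(X,V,\hat V,B)$, where $V,\hat V\in T_X\dS$ are timelike and $B$ is a symmetric form on $T_X\dS$ with $B|_{V^\perp}\in\Gamma_k$. There is $\lambda>0$ such that $(B+\lambda V^\flat\otimes V^\flat)|_{\hat V^\perp}\in\Gamma_k$ for all of them.
\end{lemma}

\begin{proof}
The conclusion is an open condition and persists when $\lambda$ increases. So it is enough to treat one quadruple. If $\hat V$ is parallel to $V$, there is nothing to prove. Otherwise $V^\flat|_{\hat V^\perp}$ has length $\alpha>0$, and
\[\sigma_i\big((B+\lambda V^\flat\otimes V^\flat)|_{\hat V^\perp}\big)=\sigma_i(B|_{\hat V^\perp})+\lambda\alpha^2\sigma_{i-1}(B|_{V^\perp\cap\hat V^\perp}).\]
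For $1\le i\le k$ the coefficient of $\lambda$ is positive, by Lemma \ref{alg}(i).
\end{proof}

\begin{proposition}\label{fol}
With $E_j$ evaluated on the level sets of $\Theta$, we have
\[W_j(M)\ge\int_{\Oreg}E_j\,\dvol>0.\]
\end{proposition}

\begin{proof}
Fix $0<2t_0<t_*<t_1$ with $t_1$ large. The set $K=\{t_0/2\le\Theta\le2t_1\}$ is compact. At $X\in K\cap\Oreg$, the restriction of $\bn^2\Theta$ to $(\bn\Theta)^\perp$ has eigenvalues $\kappa_i(t)/X^0\ge\kappa_i/p$. Replace these eigenvalues by $\kappa_i/p$ and keep the remaining components $\bn^2\Theta(\bn\Theta,\cdot)$. The latter are bounded, as one sees by differentiating \eqref{eik}. We obtain a bounded field of forms $B\le\bn^2\Theta$ such that the eigenvalues of $B|_{(\bn\Theta)^\perp}$ stay in a compact subset of $\Gamma_k$.

By \eqref{eik}, the vectors $\bn\Theta$ on $K\cap\Oreg$ stay in a compact set of future timelike vectors. They lie in the convex cone $\mathcal K_{\vartheta}=\{V:|V'|\le\vartheta V^0\}$ for some $\vartheta<1$. Fix $\vartheta<\vartheta'<1$. Lemma \ref{cone} gives $\lambda$ such that $w=e^{\lambda\Theta}$ satisfies
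\begin{equation}\label{psh}
\bn^2w|_{\hat V^\perp}\in\Gamma_k\quad\text{for all }X\in K\cap\Oreg\text{ and }0\ne\hat V\in T_X\dS\cap\mathcal K_{\vartheta'}.
\end{equation}

Let $\chi_\delta$ be smooth probability densities on the Lorentz group whose supports shrink to the identity as $\delta\to0$. Near $K'=\{3t_0/4\le\Theta\le3t_1/2\}$ put
\[w_\delta(X)=\int w(\gamma X)\chi_\delta(\gamma)\,d\gamma.\]
The group acts transitively on de Sitter space. Hence $w_\delta$ is smooth, and for each $X$ we have $\gamma X\in\Oreg$ for almost every $\gamma$ in the support of $\chi_\delta$. Moreover $w_\delta\to w$ uniformly, and locally smoothly on $\Oreg$. By semiconvexity, the second difference quotients of $w$ along geodesics are bounded below. Fatou's lemma therefore gives
\[\bn^2w_\delta(X)\ge\int\gamma^*\big(\bn^2w(\gamma X)\big)\chi_\delta(\gamma)\,d\gamma.\]
The vector $\bn w_\delta(X)$ is an average of positive multiples of the vectors $\gamma^{-1}\bn\Theta(\gamma X)$. So, for small $\delta$, it is nonzero and every $\gamma$ in the support of $\chi_\delta$ maps it into $\mathcal K_{\vartheta'}$. By \eqref{psh} and the convexity of $\Gamma_k$, the restriction of $\bn^2w_\delta$ to $(\bn w_\delta)^\perp$ lies in $\Gamma_k$.

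By \eqref{eik}, $\Theta$ is non-increasing in $r$, so $K'$ meets each $r$-line in an interval, on which $\partial_rw_\delta<0$. Thus, for small $\delta$, the sets $\Sigma_t=K'\cap\{w_\delta=e^{\lambda t}\}$, $t_0\le t\le t_1$, form a smooth family of strictly $k$-convex graphs. By \eqref{var},
\[W_j(\Sigma_{t_0})=W_j(\Sigma_{t_1})+\int_{\bigcup_t\Sigma_t}E_j(\Sigma_t)\,\dvol.\]
Lemma \ref{small} and \eqref{height} give $|W_j(\Sigma_{t_1})|\le Ce^{-t_1/2}$. As $\delta\to0$, $\Sigma_{t_0}$ converges smoothly to $\cX(M,t_0)$. By Fatou's lemma,
\[W_j(\cX(M,t_0))\ge\int_{\Oreg\cap\{t_0<\Theta<t_1\}}E_j\,\dvol-Ce^{-t_1/2}.\]
Now let $t_1\to\infty$ and $t_0\to0$.
\end{proof}

\subsection{Curves that maximize for all time}
Let $M^*$ be the Borel set of those $Y\in M$ for which there is $b>q$ with
\begin{equation}\label{touch}
-b\ip Z\nu\le1-\ip ZY\qquad\text{for all }Z\in M.
\end{equation}
Comparing Hessians at $Z=Y$, we see that \eqref{touch} implies $b\kappa_i\le1$ for all $i$.

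Let $Y\in M^*$, $t>0$ and $X=\cX(Y,t)$. Then $X\in\Omega$ by \eqref{below}. For $Z\in M$, formulas \eqref{inv}, \eqref{front} and \eqref{touch} give
\begin{align*}
X^0Z^0\big(\ip{\iota X}{\iota Z}-\cosh t\big)&=\ip YZ-1-\beta\ip\nu Z\\
&\le-(1-\beta/b)\big(1-\ip YZ\big).
\end{align*}
By \eqref{achronal}, $Y$ is the only maximizer for $X$. It is nondegenerate because $\beta\kappa_i\le\beta/b<1$. Hence
\begin{equation}\label{inj}
\cX\text{ maps }M^*\times(0,\infty)\text{ injectively into }\Oreg.
\end{equation}

On the set $M_c^*=M^*\cap\{E_k\ge c^k\}$ define $J=\prod_i\frac{1-q\kappa_i}{1-qc}>0$. If $0\le\beta\le q\le b$ and $b\kappa_i\le1$ for all $i$, then $bc\le bE_1\le1$ and
\begin{equation}\label{jac}
\prod_i(1-\beta\kappa_i)\ge J(1-\beta c)^n,\qquad\prod_i(1-b\kappa_i)\le J(1-bc)^n.
\end{equation}
To see this, write $\frac{1-\beta\kappa_i}{1-\beta c}=1-x(\kappa_i-c)$, where $x=\beta/(1-\beta c)$ increases with $\beta$. The function $\sum_i\log(1-x(\kappa_i-c))$ is concave, and its slope at $x=0$ is $n(c-E_1)\le0$. So it is non-increasing for $x\ge0$. This proves \eqref{jac} when all $b\kappa_i<1$, and the remaining case follows by continuity.

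We introduce some notation. Put $P=u-cp>0$ and
\begin{equation}\label{Rm}
R_0=\frac c{1+P},\qquad m(R)=2qR-\frac{u-1}{u+1},\qquad m_0=m(R_0)=\frac{1-P}{1+P}.
\end{equation}
Note that $1+P=(1+u)(1-cq)$. For $0<s<1$ put
\begin{equation}\label{Is}
\Delta=\sqrt{R_0^2-s^2m_0},\qquad z=\frac{s^2}{R_0+\Delta},\qquad I_s=\frac1{\Delta(1-zq)^{n+1}}.
\end{equation}
By \eqref{grad} we have $q^2\le\frac{u-1}{u+1}$. Thus $m(R)\le R^2$ for all $R$, and $\Delta>0$.

\begin{lemma}\label{needle}
We have
\[W_j(M)\ge\int_0^cs^j\int_{M_c^*}Jq(1-cq)^nI_s\,d\mu\,ds.\]
\end{lemma}

\begin{proof}
Fix $Y\in M^*_c$. The vector $\lambda_i=\kappa_i/(1-\beta\kappa_i)$ lies in $\Gamma_k$ and solves $d\lambda_i/d\beta=\lambda_i^2$. By Lemma \ref{alg}(iii), $\frac d{d\beta}E_k(\lambda)^{-1/k}\le-1$. Hence $E_k(\lambda)^{-1/k}\le1/c-\beta$. With Lemma \ref{alg}(ii) this gives
\[E_j(\kappa(t))\ge s^j,\qquad\text{where}\quad s=\frac c{a(1-\beta c)}=\frac c{\cosh t+P\sinh t}.\]
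By Proposition \ref{fol}, \eqref{inj}, \eqref{frontdata} and \eqref{jac},
\[W_j(M)\ge\int_{M^*_c}J\int_0^\infty s^j\,\frac pa(1-\beta c)^n\,dt\,d\mu.\]
As $t$ increases, $s$ decreases from $c$ to $0$, and we take it as the new variable. With $x=e^{-t}$ we have
\[s=\frac{2R_0x}{1+m_0x^2},\qquad\Delta=R_0\frac{1-m_0x^2}{1+m_0x^2},\qquad z=sx,\qquad\frac{ds}{dt}=-\frac{s\Delta}{R_0}.\]
Consequently
\[1-zq=\frac{1-\frac{u-1}{u+1}x^2}{1+m_0x^2},\qquad 1-\beta c=\frac{\cosh t+P\sinh t}{\cosh t+u\sinh t}=\frac{1-cq}{1-zq}.\]
Finally $p/a=ps(1-\beta c)/c$ and $pR_0/c=q/(1-cq)$. Therefore
\[\frac pa(1-\beta c)^n\,|dt|=q(1-cq)^nI_s\,|ds|.\qedhere\]
\end{proof}

\subsection{A kernel}
For $0<s<1$, $R>0$ and $0\le m\le R^2$, define
\[\Phi_s(R,m)=\frac1{n!}\Big(-\frac\partial{\partial R}\Big)^{n+1}(R^2-s^2m)^{-1/2}.\]
Then $\Phi_s(1,m/R^2)=R^{n+2}\Phi_s(R,m)$. Let $\mathbb B$ be the open unit ball of $\R^{n+1}$.

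\begin{lemma}\label{kernel}
\begin{enumerate}
\item[(i)] $0<\Phi_s(R,m)\le(n+1)\big((1-s)R\big)^{-n-2}$.
\item[(ii)] Let $R_0,q>0$ and $m_0\in\R$ be numbers such that $m(R)=m_0+2q(R-R_0)\le R^2$ for $R\ge R_0$. Define $I_s$ by \eqref{Is}. Then
\[\int_{\{R>R_0,\ m(R)>0\}}(R-R_0)^n\Phi_s(R,m(R))\,dR\le I_s,\]
with equality if $m_0\ge0$.
\item[(iii)] $\displaystyle\int_{\mathbb B}\Phi_s(1,1-|v|^2)\,dv=\omega_n(1-s^2)^{-(n+2)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Leibniz's rule to $(R-s\sqrt m)^{-1/2}(R+s\sqrt m)^{-1/2}$. Each term of $\Phi_s$ is positive, and it is at most the corresponding term for $(R-s\sqrt m)^{-1/2}(R-s\sqrt m)^{-1/2}$.

(ii) Put $\ell=R-R_0$ and $\ell_0=\max\{0,-m_0/(2q)\}$. For $\zeta$ near $1$ let
\[K(\zeta)=\int_{\ell_0}^\infty\frac{(R_0+\zeta\ell)\,d\ell}{\big((R_0+\zeta\ell)^2-s^2(m_0+2q\ell)\big)^{3/2}}.\]
Differentiation under the integral sign shows that the integral in (ii) equals $\frac{(-1)^n}{n!}K^{(n)}(1)$. We use the elementary formula
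\[\int_0^\infty\frac{(x_0+\zeta x)\,dx}{(\zeta^2x^2+2Q_1x+Q_0)^{3/2}}=\frac{1+x_0/\sqrt{Q_0}}{\zeta\sqrt{Q_0}+Q_1},\]
which holds when $\zeta>0$ and the quadratic is positive on $[0,\infty)$. In our case $x=\ell-\ell_0$, $x_0=R_0+\zeta\ell_0$ and $Q_1=\zeta x_0-s^2q$.

If $m_0\ge0$, then $x_0=R_0$ and $Q_0=\Delta^2$, so
\[K(\zeta)=\frac1{\Delta(\zeta-zq)}.\]
If $m_0<0$, then $Q_0=x_0^2$ and $\Delta^2=R_0^2+2\ell_0s^2q$, so
\[K(\zeta)=\frac1{\ell_0\zeta^2+R_0\zeta-s^2q/2}=\frac1\Delta\Big(\frac1{\zeta-zq}-\frac1{\zeta+\zeta_0}\Big),\qquad\zeta_0=\frac{R_0+\Delta}{2\ell_0}>0.\]
In both cases $zq<1$, because $K(1)$ is finite and positive. The integral in (ii) equals $I_s$ in the first case and $I_s-\Delta^{-1}(1+\zeta_0)^{-n-1}$ in the second.

(iii) The substitution $|v|=1-1/R$ turns the integral into
\[\omega_n\int_1^\infty(R-1)^n\Phi_s(R,2R-1)\,dR.\]
Apply (ii) with $R_0=q=m_0=1$. Then $\Delta=1-z=\sqrt{1-s^2}$.
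\end{proof}

\subsection{The covering argument}
Put $R_1=\frac18\tanh\rho_*$. For $Y\in M$ and $R>0$, set
\[b=q+\frac1{(1+u)R},\qquad\cV(Y,R)=b\nu'-Y'\in\R^{n+1}.\]
Let $\mathcal C$ be the Borel set of pairs $(Y,R)$ such that $R\ge R_1$, $m(R)>0$, and \eqref{touch} holds with this $b$. Here $m$ is given by \eqref{Rm}. If $(Y,R)\in\mathcal C$, then $Y\in M^*$ and $b\kappa_i\le1$.

\begin{lemma}\label{cover}
The set $\cV(\mathcal C)$ contains $\mathbb B$. On $\mathcal C$ we have
\[1-|\cV|^2=\frac{m(R)}{R^2},\qquad|\det d\cV|=\frac q{R^2}\prod_i(1-b\kappa_i).\]
\end{lemma}

\begin{proof}
Fix $v\in\mathbb B$. For each $Z\in M$, the function
\[\Psi(R,Z)=\big(1-R^2(1-|v|^2)\big)Z^0-2R(1+v\cdot Z')\]
is a strictly concave quadratic in $R$ that is positive at $R=0$. So it has exactly one positive root. Let $R$ be the maximum of this root over $Z\in M$, attained at $Y$. Then $\Psi(R,\cdot)\le0$ on $M$, with equality at $Y$. At a highest point of $M$ we get
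\[0\ge(1-R^2)\sinh\rho_*-4R\cosh\rho_*,\]
which forces $R\ge R_1$.

Put $\bar m=R^2(1-|v|^2)>0$ and $A=(1-\bar m,2Rv)$, so that $\Psi(R,Z)=-\ip ZA-2R$. The first order condition at $Y$ gives $A=\alpha\nu-2RY$ for some $\alpha\in\R$. Since $\ip AA=4R^2-(1+\bar m)^2$, we have $\alpha=\pm(1+\bar m)$. The time component of $A$ gives $1-\bar m=\alpha u-2Rp$, which excludes the minus sign because $u>1$. Hence
\[\alpha=1+\bar m=\frac{2(1+Rp)}{1+u}=2Rb.\]
It follows that $\bar m=m(R)$ and $v=\cV(Y,R)$, and the inequality $\Psi(R,\cdot)\le0$ is exactly \eqref{touch}. Thus $v\in\cV(\mathcal C)$.

For the two formulas, let $\mathbf y=\nu'/(1+u)$ and $\Pi V=V'-V^0\mathbf y$. We have $|\mathbf y|^2=\frac{u-1}{u+1}$, and $V'\cdot\nu'=V^0u$ for $V\perp\nu$. These identities show that $\Pi:\nu^\perp\to\R^{n+1}$ is an isometry and that $\mathbf y\cdot\Pi Y=q$. Now
\[\cV=\mathbf y/R-\Pi Y=(1/R+p)\mathbf y-Y',\]
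and the first expression gives $1-|\cV|^2=m(R)/R^2$. In an orthonormal frame $e_1,\dots,e_n$ of principal directions, $\partial_i\mathbf y=\frac{\kappa_i}{1+u}\Pi e_i$. So the second expression gives
\[\partial_i\cV=-(1-b\kappa_i)\Pi e_i,\qquad\partial_R\cV=-\mathbf y/R^2.\]
Since $\Pi e_1,\dots,\Pi e_n,\Pi Y$ is an orthonormal basis, the formula for the determinant follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $0<s<c$. By Lemma \ref{kernel}(iii), Lemma \ref{cover} and the area formula,
\begin{equation}\label{area}
\frac{\omega_n}{(1-s^2)^{(n+2)/2}}\le\int_{\mathcal C}q\,\Phi_s(R,m(R))\,R^n\prod_i(1-b\kappa_i)\,dR\,d\mu.
\end{equation}
We estimate the integral in $R$ for each $Y\in M^*$.

Suppose that $E_k(Y)\ge c^k$. We have $R(1-bc)=(1-cq)(R-R_0)$ and $bc\le1$, so $R\ge R_0$. By \eqref{jac} and Lemma \ref{kernel}(ii), the integral in $R$ is at most $Jq(1-cq)^nI_s$.

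Suppose that $E_k(Y)<c^k$. By the inequality of arithmetic and geometric means, $\prod_i(1-b\kappa_i)\le(1-bE_1)^n\le1$. By Lemma \ref{kernel}(i) and $q\le p/2$, the integral in $R$ is at most
\[\frac{(n+1)q}{(1-c)^{n+2}}\int_{R_1}^\infty\frac{dR}{R^2}\le\frac{4(n+1)\,p}{(1-c)^{n+2}\tanh\rho_*}.\]

Insert these bounds into \eqref{area}, multiply by $s^j$, and integrate over $s\in(0,c)$. The left side becomes $f_j(c)$, and Lemma \ref{needle} gives \eqref{lowerineq}.
\end{proof}

\section{Curvature flow and monotonicity formula}\label{sec4}

We now turn to the flow \eqref{flow}. Write
\[\psi=e^{-NG},\qquad\varphi=p\psi,\]
so that the normal speed is $S=-\varphi$. By Lemma \ref{alg}, $G$ is positive, concave, strictly increasing and homogeneous of degree one on $\Gamma_k$. It extends continuously by zero to $\partial\Gamma_k$, and
\begin{equation}\label{FG}
F\le G\le F+\e E_1.
\end{equation}

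Let $M_t\subset\dS$ be a smooth, strictly $k$-convex solution. Assume that
\begin{equation}\label{jk}
j=k\qquad\text{or}\qquad(j,k)=(0,1).
\end{equation}
In both cases $E_{j+1}\le FE_j\le GE_j$. By Proposition \ref{fol} we may define
\[c(t)=f_j^{-1}\big(W_j(M_t)\big)\in(0,1).\]
Both $c(t)$ and $\max_{M_t}\rho$ are decreasing.

\begin{lemma}\label{mono}
Let $0<\delta\le(1-c(0))/2$. There are $\e\in(0,1]$ and $C_1>0$, depending only on $M_0$, $j$, $k$ and $\delta$, with the following property. For every $N\ge1$, the quantity
\[\mathcal D(t)=W_{j+1}(M_t)-f_{j+1}(c(t))-3\delta W_j(M_t)-C_1e^{-N\delta}W_0(M_t)\]
is non-decreasing along \eqref{flow} as long as $\max_{M_t}\rho\ge\delta$.
\end{lemma}

\begin{proof}
Write $c=c(t)$. By Lemma \ref{small}, there is $C_0=C_0(M_0)$ such that $\int_{M_t}pE_i\,d\mu\le C_0$ for $0\le i\le k$. Since $f_j$ is convex, $f_j(c+\delta)-f_j(c)\ge f_j(\delta)$. So Theorem \ref{lower}, applied with the constant $c+\delta\le1-\delta$, gives
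\[\int_{\{E_k<(c+\delta)^k\}}p\,d\mu\ge\eta:=\frac{\delta^{n+2}f_j(\delta)\tanh\delta}{4(n+1)}.\]
On this set $F\le E_k^{1/k}<c+\delta$. Choose $\e=\min\{1,\delta\eta/(2C_0)\}$. Then
\[\int_{\{\e E_1>\delta\}}p\,d\mu\le\frac{\e C_0}\delta\le\frac\eta2.\]
By \eqref{FG} we obtain $\int_{\{G\le c+2\delta\}}p\,d\mu\ge\eta/2$, and hence
\begin{equation}\label{clock}
\int_{M_t}\varphi\,d\mu\ge\frac\eta2\,e^{-N(c+2\delta)}.
\end{equation}
On the other hand, $xe^{-Nx}\le1$ for all real $x$. Therefore
\begin{equation}\label{loss}
\begin{aligned}
\int_{M_t}\varphi\big(E_{j+1}-(c+3\delta)E_j\big)\,d\mu&\le\int_{M_t}pE_j\,(G-c-3\delta)e^{-NG}\,d\mu\\
&\le C_0e^{-N(c+3\delta)}.
\end{aligned}
\end{equation}
Since $f_{j+1}'(c)=cf_j'(c)$, formula \eqref{var} gives
\[\mathcal D'=-\int_{M_t}\varphi\big(E_{j+1}-(c+3\delta)E_j\big)\,d\mu+C_1e^{-N\delta}\int_{M_t}\varphi\,d\mu.\]
By \eqref{clock} and \eqref{loss}, this is nonnegative for $C_1=2C_0/\eta$.
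\end{proof}

\section{Long time existence of \eqref{flow}}\label{sec5}

For graphs, \eqref{flow} is equivalent to the scalar equation
\begin{equation}\label{scalar}
\partial_t\rho=-\frac{\sinh\rho\cosh\rho}u\,e^{-NG}.
\end{equation}
By \eqref{graph}, this equation is parabolic on strictly $k$-convex spacelike graphs with $\rho>0$, and its right side is concave in $D^2\rho$. Let $[0,T^*)$ be the maximal interval on which a smooth solution exists in this class. Suppose that $T^*<\infty$. In this section, constants $C$ may depend on $M_0$, $N$, $\e$ and $T^*$.

Let $G^{ij}=\partial G/\partial h_{ij}$. In an orthonormal frame of principal directions, put
\[L=\partial_t-N\varphi\,G^{ij}\nabla_{ij},\qquad\cT=\sum_iG^{ii},\qquad\cQ=\sum_iG^{ii}\kappa_i^2.\]

\subsection{Estimates up to first order}

\begin{lemma}\label{c1}
On $[0,T^*)$ we have $C^{-1}\le p\le C$, $u\le C$ and $G\le C$.
\end{lemma}

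\begin{proof}
By \eqref{scalar}, $p$ is bounded above. From \eqref{evol} we get
\begin{equation}\label{evolG}
\partial_tG=-G^{ij}\nabla_{ij}\varphi-\varphi(\cT-\cQ).
\end{equation}
Together with $\partial_tp=-\varphi u$, this gives
\[L\varphi=\varphi\big(N\varphi(\cT-\cQ)-u\psi\big).\]
Next, \eqref{evol} and \eqref{hess} give
\begin{align*}
\partial_tu&=N\varphi\ip{\nabla G}{\nabla p}-\psi(|\nabla p|^2+p^2),\\
G^{ij}\nabla_{ij}u&=\ip{\nabla G}{\nabla p}+u\cQ-pG.
\end{align*}
By \eqref{grad} it follows that
\[Lu=-N\varphi\cQ u+N\varphi pG-\psi(u^2-1).\]
At a spatial maximum of $u/\varphi$ we have $\nabla\log u=\nabla\log\varphi$. Hence at such a point
\[\partial_t\log\frac u\varphi\le\frac{Lu}u-\frac{L\varphi}\varphi=\frac{\psi+p^2NGe^{-NG}}u-N\varphi\cT\le1+p^2.\]
So $ue^{NG}/p=u/\varphi\le C$ on $[0,T^*)$. As $u>1$, $G>0$ and $p\le C$, all the claims follow.
\end{proof}

By \eqref{graph}, the bound for $u$ means that the graphs are uniformly spacelike.

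\subsection{A lower bound for $G$}

\begin{lemma}\label{Glow}
On $[0,T^*)$ we have $G\ge C^{-1}$.
\end{lemma}

\begin{proof}
At a spatial minimum of $G$ we have $\nabla^2\varphi\le\psi\nabla^2p$. By \eqref{evolG} and \eqref{hess}, at such a point
\[\partial_tG\ge-\psi(uG-p\cT)-\varphi(\cT-\cQ)=-\psi uG+\varphi\cQ\ge-CG.\]
The claim follows from the maximum principle.
\end{proof}

\subsection{Bounds for principal curvatures}

\begin{lemma}\label{c2}
On $[0,T^*)$ we have $|\kappa|\le C$.
\end{lemma}

\begin{proof}
Let $\kappa_1>0$ be the largest principal curvature. We first show that
\begin{equation}\label{trace}
\cT+\cQ\ge C^{-1}\kappa_1^2.
\end{equation}
If $k=1$, then $G=(1+\e)^{2/3}E_1$ and $\cQ\ge\kappa_1^2/n$. If $k\ge2$, then $E_2>0$ implies $\kappa_1\le nE_1$. By Lemma \ref{alg}(iv) and the identity $G^3=F(F+\e E_1)^2$,
\[\cT\ge\frac G{3F}=\frac{(F+\e E_1)^2}{3G^2}\ge\frac{\e^2\kappa_1^2}{3n^2G^2}.\]
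Since $G\le C$, this proves \eqref{trace}.

The Gauss and Codazzi equations give $\nabla_{11}h_{ii}=\nabla_{ii}h_{11}+(\kappa_i-\kappa_1)(1-\kappa_1\kappa_i)$. By the concavity of $G$,
\[\nabla_{11}G\le G^{ii}\nabla_{ii}h_{11}+G(1+\kappa_1^2)-\kappa_1(\cT+\cQ).\]
From \eqref{evol} and \eqref{hess} we compute
\[\partial_th_1^1=N\varphi\nabla_{11}G+2N\psi\nabla_1p\,\nabla_1G-N^2\varphi(\nabla_1G)^2-\psi u\kappa_1+\varphi\kappa_1^2.\]
The sum of the two terms containing $\nabla_1G$ is at most $\psi|\nabla p|^2/p$. By Lemma \ref{c1} and \eqref{trace},
\[Lh_1^1\le-N\varphi\kappa_1(\cT+\cQ)+C(1+\kappa_1^2)\le-C^{-1}\kappa_1^3+C(1+\kappa_1^2).\]
The maximum principle for the largest eigenvalue of a symmetric tensor gives $\kappa_1\le C$. Since $E_1>0$, the other principal curvatures are bounded as well.
\end{proof}

By Lemmas \ref{Glow} and \ref{c2}, $\kappa$ stays in a compact subset of $\Gamma_k$. With Lemma \ref{c1}, this shows that $\rho$ is bounded in $C^2$ and bounded away from zero, and that \eqref{scalar} is uniformly parabolic. Krylov's estimate for concave equations \cite{K} and the Schauder estimates bound all derivatives of $\rho$ up to time $T^*$. So the solution extends past $T^*$, which is a contradiction. We have proved the following.

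\begin{proposition}\label{longtime}
The flow \eqref{flow} from a strictly $k$-convex hypersurface exists for all time, remains in $\dS$, and remains strictly $k$-convex.
\end{proposition}

\section{Convergence and inequality}\label{sec6}

\begin{proof}[Proof of Theorem \ref{flowthm}]
By Proposition \ref{longtime}, only the convergence remains. At a spatial maximum of $p$, \eqref{hess} gives $\kappa_i\le p/u<1$. Hence $G\le G(1,\dots,1)\le2$ there, and $\partial_tp=-up\psi\le-e^{-2N}p$. So $\max_{M_t}p$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: consecutive quermassintegrals.} Let $M$ be strictly $k$-convex, and let $j$ be as in \eqref{jk}. Put $c_j=f_j^{-1}(W_j(M))$. Take $0<\delta<\min\{(1-c_j)/2,\max_M\rho\}$, and let $\e$ and $C_1$ be given by Lemma \ref{mono}. For any $N\ge1$, run the flow \eqref{flow} from $M$ until the time $T$ at which $\max_{M_T}\rho=\delta$. By Lemmas \ref{mono} and \ref{small},
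\[\mathcal D(0)\le\mathcal D(T)\le W_{j+1}(M_T)\le C(n)\delta.\]
This says that
\[W_{j+1}(M)\le f_{j+1}(c_j)+3\delta W_j(M)+C_1e^{-N\delta}W_0(M)+C(n)\delta.\]
Letting first $N\to\infty$ and then $\delta\to0$, we obtain $W_{j+1}(M)\le f_{j+1}(c_j)$.

\emph{Step 2: all pairs.} A strictly $k$-convex hypersurface is strictly $k'$-convex for $1\le k'\le k$. So Step 1 applies to every $0\le j\le k$, and it gives
\begin{equation}\label{chain}
0\le c_k\le c_{k-1}\le\dots\le c_0,\qquad W_{k+1}(M)\le f_{k+1}(c_k).
\end{equation}
By Lemma \ref{approx}, the inequalities $W_j\ge0$ for $j\le k$ and \eqref{chain} extend to every $k$-convex hypersurface. This proves \eqref{AF}.

Let $M$ be $k$-convex, and let $M_+$ be the open subset where $\kappa\in\Gamma_k$. It is not empty, because $\kappa_i\ge p/u>0$ at a minimum of $p$, by \eqref{hess}. Small variations with compact support in $M_+$ preserve $k$-convexity. For $l\le k$, a nontrivial past directed variation of this kind strictly decreases $W_l$, and $W_l$ stays nonnegative. Hence $W_l(M)>0$.

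\emph{Step 3: equality.} Suppose that equality holds in \eqref{AF}. By \eqref{chain}, $W_{k+1}(M)=f_{k+1}(c)$ with $c=c_k\in(0,1)$. Thus $M$ maximizes $W_{k+1}-f_{k+1}\circ f_k^{-1}(W_k)$ among $k$-convex hypersurfaces. Taking variations supported in $M_+$ in \eqref{var}, we get
\[E_{k+1}=cE_k\quad\text{on }M_+.\]
By Lemma \ref{alg}(ii), $E_i\ge cE_{i-1}$ on $M_+$ for $1\le i\le k$, and so $E_i\ge c^i$. Hence $M_+$ is closed, and $M_+=M$. Now \eqref{mink} gives
\[\int_Mp\,(E_k-cE_{k-1})\,d\mu=\int_Mu\,(E_{k+1}-cE_k)\,d\mu=0.\]
The integrand on the left is nonnegative, so $E_k=cE_{k-1}$ everywhere. Then $E_{k+1}E_{k-1}=E_k^2$, and Lemma \ref{alg}(ii) shows that all principal curvatures equal $c$. Write $c=\tanh r$. The future unit timelike vector $A=\cosh r\,\nu-\sinh r\,Y$ is constant on $M$, and
\[M=\{Y:\ \ip YY=1,\ -\ip YA=\sinh r\}.\]
A Lorentz transformation that takes $A$ to $e_0$ takes $M$ to a coordinate slice.

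Conversely, suppose that $M\subset\dS$ has this form. Move $A$ to $e_0$ along a geodesic of the hyperboloid of future unit timelike vectors. The corresponding hypersurfaces stay in $\dS$. They are round spheres on which each $E_j$ is constant, and their normal speed is a first spherical harmonic. By \eqref{var}, every $W_j$ is constant along the way. So $W_j(M)=f_j(\tanh r)$ for all $j$, and equality holds in \eqref{AF}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} B. Andrews, Y. Hu and H. Li, \emph{Harmonic mean curvature flow and geometric inequalities}, Adv. Math. 375 (2020), 107393.

\bibitem{B13} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013), 247--269.

\bibitem{B21} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

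\bibitem{C} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.

\bibitem{HL} Y. Hu and H. Li, \emph{Blaschke--Santal\'o type inequalities and quermassintegral inequalities in space forms}, Adv. Math. 413 (2023), 108826; arXiv:2207.04281. Statement numbers refer to the arXiv version.

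\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

\bibitem{K} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem{LS} B. Lambert and J. Scheuer, \emph{Isoperimetric problems for spacelike domains in generalized Robertson--Walker spaces}, J. Evol. Equ. 21 (2021), 377--389.

\bibitem{LWZ} T. Luo, Y. Wei and R. Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.

\bibitem{Ma} K. Ma, \emph{A locally constrained inverse Hessian quotient flow in de Sitter space}, arXiv:2507.11149.

\bibitem{Sch} J. Scheuer, \emph{The Minkowski inequality in de Sitter space}, Pacific J. Math. 314 (2021), 425--449.

\bibitem{Sp} J. Spruck, \emph{Geometric aspects of the theory of fully nonlinear elliptic equations}, in: Global theory of minimal surfaces, Clay Math. Proc. 2, Amer. Math. Soc., 2005, 283--309.

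\bibitem{WX} G. Wang and C. Xia, \emph{Isoperimetric type problems and Alexandrov--Fenchel type inequalities in the hyperbolic space}, Adv. Math. 259 (2014), 532--556.

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{X} L. Xiao, \emph{An isoperimetric type inequality in De Sitter space}, arXiv:2503.23198.

\end{thebibliography}

\end{document}
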